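\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Higher-order normal forms and spatial analyticity]{Higher-order normal forms and the radius of analyticity for the dispersion-generalized periodic KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the radius of spatial analyticity of real solutions to
\[\partial_tu-\partial_x|D_x|^\alpha u+u\partial_xu=0,\qquad x\in\T,\quad\alpha\ge2.\]
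For every $\beta<3\alpha$ we show that the radius at a large time $T$ is at least $cT^{-1/\beta}$. The best previous bound for $\alpha>2$, due to Ahn and Kwak, was $cT^{-1}$. We also show that the time-independent bound known for $\alpha=2$ fails for every rational $\alpha>2$ and for a residual set of exponents: there are arbitrarily small trigonometric polynomials whose solutions reach an arbitrarily small radius of analyticity.

\medskip

The first result uses a fifth-order normal form at the level of the Hamiltonian. The second uses a chain of exact resonances, together with an a priori estimate which turns growth of analytic norms into complex singularities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Solutions of the Korteweg--de Vries (KdV) equation with analytic data remain analytic, but their complex singularities move. We ask how closely these singularities can approach the real axis for the family
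\begin{equation}\label{eq}
\partial_tu-\partial_x|D_x|^\alpha u+u\partial_xu=0,\qquad u(0)=u_0,
\end{equation}
where $u$ is real-valued, $x\in\T=\R/2\pi\Z$ and $\alpha\ge2$. The dispersion relation is $\omega(k)=k|k|^\alpha$. The case $\alpha=2$ is KdV, and $\alpha=4$ is the Kawahara equation without third-order term. The flow conserves the mean, the $L^2$ norm and the Hamiltonian
\[\mathcal H(u)=\int_\T\Big(\frac12\big||D_x|^{\alpha/2}u\big|^2-\frac16u^3\Big)\,dx.\]
For well-posedness in Sobolev spaces, see \cite{B93,CKSTT} when $\alpha=2$ and \cite{LiShi} in general. Analyticity in the strip $|\operatorname{Im}z|<\sigma$ is measured by the Gevrey norm
\[\|f\|_{G^{\sigma,s}}^2:=\sum_{k\in\Z}e^{2\sigma|k|}\langle k\rangle^{2s}|\widehat f(k)|^2.\]

Lower bounds for the radius of analyticity go back to Kato and Masuda \cite{KM}. For KdV on the line, the rate $T^{-12}$ of Bona, Gruji\'c and Kalisch \cite{BGK} was improved to $T^{-4/3-\eps}$ by Selberg and da Silva \cite{SS} and to $T^{-1/4}$ by Huang and Wang \cite{HW}.

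On the circle, Kappeler and P\"oschel \cite{KP} used the integrability of KdV to show that a bounded set of analytic data stays analytic in one fixed strip for all time. A time-independent bound for small solutions of the Benjamin--Ono equation, which is also integrable, is given in \cite{Wang}. For general $\alpha\ge2$, Himonas, Kalisch and Selberg \cite{HKS} proved the rate $T^{-\max\{1,4/\alpha\}}$. Ahn and Kwak \cite{AK} recently obtained $T^{-1}$ by one normal form step. They also suggested, without proof, that another weight should give $T^{-1/(\alpha-1)}$ for $2<\alpha<3$ and $T^{-1/2}$ for $\alpha\ge3$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\alpha\ge2$, $0<\beta<3\alpha$, $\sigma_0>0$ and $s\ge-\alpha/4$. Let $u_0$ be real-valued with $\|u_0\|_{G^{\sigma_0,s}}\le A$. Then \eqref{eq} has a unique global solution such that, for every $T>0$,
\[u\in C([-T,T];G^{\sigma(T),s}),\qquad\sigma(T)=\min\{\sigma_0,\,cT^{-1/\beta}\}.\]
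Here $c>0$ depends only on $\alpha,\beta,\sigma_0,s$ and $A$.
\end{thm}

For the Kawahara equation the rate is thus $T^{-1/12-\eps}$, and the exponent tends to zero as $\alpha\to\infty$. In view of \cite{KP}, one would like to remove the dependence on $T$ altogether. This is impossible, even for small data.

\begin{thm}\label{thm:loss}
There is a dense $G_\delta$ set $\mathcal U\subset(2,\infty)$, containing every rational $\alpha>2$, with the following property. For all $\alpha\in\mathcal U$ and $\sigma_0,\eps>0$, there are a real trigonometric polynomial $u_0$ and a time $t>0$ such that
\[\|u_0\|_{G^{\sigma_0,0}}<\eps\qquad\text{and}\qquad u(t)\notin G^{\eps,0}.\]
\end{thm}

\begin{rem}
Together with \cite{KP}, this shows that for rational $\alpha\ge2$ the radius has a positive lower bound, uniform in time and on bounded sets of data, if and only if $\alpha=2$. Three questions remain open. We do not know whether the exponent $3\alpha$ is optimal, nor whether $\mathcal U$ can be all of $(2,\infty)$. Also, the datum in Theorem \ref{thm:loss} depends on $\eps$: we do not construct a single solution whose radius has infimum zero.
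\end{rem}

We use the following local theory. The space $Y_I^{\sigma,s}$ is recalled in Section \ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 4]{HKS}; see also \cite[Remarks 1.4 and 1.5]{AK}}]\label{thm:lwp}
Let $\alpha\ge2$, $\sigma>0$ and $s\ge-\alpha/4$, and let $u_0\in G^{\sigma,s}$ be real with mean zero. Then \eqref{eq} has a unique solution in $C([-\delta,\delta];G^{\sigma,s})$, where $\delta=c(1+\|u_0\|_{G^{\sigma,s}})^{-a}$. It depends continuously on $u_0$, and $\|u\|_{Y^{\sigma,s}_{[-\delta,\delta]}}\le C\|u_0\|_{G^{\sigma,s}}$. The constants $a,c,C$ depend only on $\alpha$ and $s$.
\end{thm}

To prove Theorem \ref{thm:main}, we control the frequencies below $1/\sigma$ by $\mathcal H$ and add corrections of degrees three, four and five to the Gevrey energy of the others. The scheme of corrections is that of the $I$-method \cite{CKSTT}, which was adapted to Gevrey weights in \cite{HW}. Normal forms were used for the related problem of Sobolev norm growth in \cite{B04,CKO}. The new point is the structure of the quintic multiplier, which is small enough near its resonances to leave an increment of size $\sigma^{3\alpha-\eps}$.

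To prove Theorem \ref{thm:loss}, we let low modes of size $\eta$ carry a wave of size $\eta^{2r}$ from a frequency $x_0$ to a frequency beyond $Rx_0$. Here $R$ is arbitrary while $r$ depends only on $\alpha$. Transferring energy along a designed set of resonances is an idea of \cite{CKSTT2}; see also \cite{Giu} for equations on the circle. Our resonances are supplied by a theorem of Browning and Heath-Brown \cite{BHB}. That their coupling constants do not vanish is read off from the same quintic multiplier, and this is where $\alpha>2$ is needed.

\subsection*{Paper organization}
Section \ref{sec:prelim} contains a multilinear estimate and facts about the phases. Sections \ref{sec:nf}--\ref{sec:proof} prove Theorem \ref{thm:main}. Sections \ref{sec:chain} and \ref{sec:loss} prove Theorem \ref{thm:loss}.

\section{Preliminaries}\label{sec:prelim}
Put $p=\alpha+1$. Divided differences are written $g[x,y]$ and $g[x,y,z]$. Let $\Gamma_n=\{\xi\in\R^n:\sum\xi_i=0\}$. For $\xi\in\Gamma_n$, let $K=K_1\ge\dots\ge K_n$ be the numbers $|\xi_i|$ in decreasing order, and set
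\[S=\sum|\xi_i|,\qquad\xi_{ij}=\xi_i+\xi_j,\qquad\Phi_n=\sum\omega(\xi_i).\]
Note that $K\sim K_2\sim S$, and that every partial sum of the $\xi_i$ has modulus at most $S/2$.

With $\widetilde u$ the space-time Fourier transform, define
\[\|u\|_{X^{s,b}}=\|\langle k\rangle^s\langle\tau-\omega(k)\rangle^b\widetilde u\|_{\ell^2_kL^2_\tau},\qquad
\|u\|_{Y^{\sigma,s}}=\|e^{\sigma|D_x|}u\|_{X^{s,1/2}}+\|e^{\sigma|k|}\langle k\rangle^s\widetilde u\|_{\ell^2_kL^1_\tau}.\]
A subscript $I$ denotes the restriction norm on a time interval $I$.

\begin{lem}[Multilinear estimate]\label{lem:multi}
Let $n\in\{5,6\}$ and $\eps>0$, and suppose that $|M(k)|\le\prod_i\langle k_i\rangle^{s-\eps}e^{\sigma|k_i|}$. Then, for every bounded interval $I$,
\[\Big|\int_I\sum_{k\in\Gamma_n\cap\Z^n}M(k)\prod_i\widehat u(t,k_i)\,dt\Big|\lesssim_{\alpha,\eps}\|u\|_{Y_I^{\sigma,s}}^n.\]
\end{lem}

\begin{proof}
Consider an exponential sum with $N^{-1}$-separated frequencies on a compact $C^2$ plane curve of positive curvature. By \cite[Theorem 2.2]{BD}, its normalized $L^6$ norm on a ball of radius $\gtrsim N^2$ is $O(N^\eps)$ times the $\ell^2$ norm of its coefficients. Apply this to the points $(k/N,(k/N)^p)$, $N\le k\le2N$, and a ball of radius $\sim N^p$. Periodicity in $x$ and dyadic summation give $\|e^{it\omega(D_x)}g\|_{L^6([0,1]\times\T)}\lesssim\|g\|_{H^\eps}$ for every $\eps>0$.

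By transference \cite[Lemma 2.9]{Tao} and summation over unit time intervals, $X^{\eps,b}\subset L^6(\R\times\T)$ for all $\eps>0$ and $b>1/2$. Interpolate with the Sobolev embedding $X^{1/3,1/3}\subset L^6$ and with $X^{0,0}=L^2$. It follows that for each $\eps>0$ there is $b<1/2$ with $X^{\eps,b}\subset L^5\cap L^6$. Multiplication by $\mathbf 1_I$ is bounded on this space \cite[Lemma 2.3]{AK}. Now multiply an extension of $u$ by $\mathbf 1_I$, take absolute values of the space-time Fourier transforms, and apply H\"older's inequality.
\end{proof}

The cubic factorization below is \cite[Lemma 3.1]{AK}.

\begin{lem}[Factorization of the phases]\label{lem:phase}
We have $\Phi_3=\xi_1\xi_2\xi_3Q_3$ and $\Phi_4=-\xi_{12}\xi_{13}\xi_{23}Q_4$, where $Q_3,Q_4$ are homogeneous of degree $\alpha-2$. Away from the origin they are positive, $Q_3$ is $C^2$, and $Q_4$ is $C^1$.
\end{lem}

\begin{proof}
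If $g\in C^3$ is odd and $\xi\in\Gamma_4$, then $-2\sum g(\xi_i)$ is the centered third difference of $g$ at $0$ with steps $\xi_{12},\xi_{13},\xi_{23}$. Hence
\begin{equation}\label{third}
\sum_{i=1}^4g(\xi_i)=-\frac12\xi_{12}\xi_{13}\xi_{23}\int_{[-\frac12,\frac12]^3}g'''(t_1\xi_{12}+t_2\xi_{13}+t_3\xi_{23})\,dt.
\end{equation}
Taking $g=\omega$, and then $\xi_4=0$, gives the factorizations and the positivity. The phases are $C^3$. Away from the origin, at most one linear factor of $\Phi_3$ and at most two of $\Phi_4$ vanish, and each division costs one derivative.
\end{proof}

\section{Normal form reduction}\label{sec:nf}
For a symmetric function $m$ on $\Gamma_n$, define on $\Gamma_{n+1}$
\[\cD m(\xi)=\sum_{i<j}\xi_{ij}\,m\big(\xi_{ij},(\xi_l)_{l\ne i,j}\big).\]
Let $\cF^\nu$ be the class of smooth odd real functions $f$ that vanish on $[-\frac12,\frac12]$ and satisfy $|f^{(j)}(x)|\lesssim_j|x|^\nu e^{2|x|}$ for all $j$. For $f\in\cF^\nu$ define the even symmetric functions $m_n=m_n^f$ by
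\begin{equation}\label{mn}
m_2(x,-x)=\frac{f(x)}x,\qquad m_3=\frac{\cD m_2}{\Phi_3}=-\frac{\sum f(\xi_i)}{\Phi_3},\qquad m_4=\frac{\cD m_3}{\Phi_4},
\end{equation}
and put $M_5=\cD m_4$. All of them vanish for $S\le1$.

We use two elementary facts. First, if $g$ vanishes on a hyperplane $\{\ell=0\}$, the derivatives of $g/\ell$ of order $\le j$ are bounded by those of $g$ of order $\le j+1$ on a ball of small fixed radius. On such a ball $K^\mu e^S$ is essentially constant, provided $S\gtrsim1$. Second, merging two entries does not increase $S$. So a bound $K^\mu e^S$ at a merged tuple with $S\ge1$ implies the same bound in terms of the original tuple. Top-order derivatives are understood in the weak sense.

\begin{lem}\label{lem:m4}
For $f\in\cF^\nu$, the functions $m_3,m_4$ extend continuously to $\Gamma_3,\Gamma_4$, and
\[|\nabla^jm_3|\lesssim K^{\nu-\alpha}e^S\quad(j\le2),\qquad|\nabla^jm_4|\lesssim K^{\nu+1-2\alpha}e^S\quad(j\le1).\]
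\end{lem}

\begin{proof}
The sum $\sum f(\xi_i)$ vanishes when one entry does. Divide it by the smallest entry. The remaining factor of $\Phi_3$ has size $K^\alpha$, and its first two derivatives are $O(K^\alpha)$. This proves the first bound.

Since $\cD m_3$ is odd and symmetric, it vanishes when some $\xi_{ij}=0$. Order the entries so that $|\xi_{12}|\le|\xi_{13}|\le|\xi_{23}|$; then $|\xi_{23}|\sim K$. If $|\xi_{13}|\ge K/10$, use $|\nabla^j\cD m_3|\lesssim K^{\nu+1-\alpha}e^S$ for $j\le2$, and divide by $\xi_{12}$ and by $\xi_{13}\xi_{23}Q_4$, which has size $K^\alpha$.

Otherwise all $|\xi_i|\sim K$. A typical term of $\cD m_3$ is
\[\xi_{12}m_3(\xi_{12},\xi_3,\xi_4)=-\frac{f(\xi_{12})+f(\xi_3)+f(\xi_4)}{|\xi_{12}|^\alpha-\omega[\xi_3,-\xi_4]}.\]
The denominator has size $K^\alpha$. Its derivatives of order $\le3$ are $O(K^\alpha)$, except for a term $O(|\xi_{12}|^{\alpha-3})$ in the third. That term is harmless because the numerator is $O(\min\{1,|\xi_{12}|\}K^\nu e^S)$. Hence $|\nabla^j\cD m_3|\lesssim K^{\nu-\alpha}e^S$ for $j\le3$. Now divide by $\xi_{12}$, by $\xi_{13}$, and by $\xi_{23}Q_4$, which has size $K^{\alpha-1}$.
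\end{proof}

For the rest of this section, $f\in\cF^p$ vanishes on $[-1,1]$.

\begin{lem}\label{lem:M5}
On $\Gamma_5$ we have $|M_5|\lesssim K^{3-2\alpha}e^S\big(|\Phi_5|+K^\alpha K_5\big)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:m4}, $|M_5|+|\nabla M_5|\lesssim K^{3-\alpha}e^S$. This settles the case $K_5\gtrsim1$. Since $|\nabla\Phi_5|\lesssim K^\alpha$, it also reduces the other case to $\xi_5=0$. As $\sum\xi_i=0$, we have $(\cD m)(\cdot,0)=\cD(m(\cdot,0))$. Moreover $m_3(\cdot,0)=m_2^{f_1}$, where $f_1=-xf'/\omega'\in\cF^2$. Hence $m_4(\cdot,0)=m_3^{f_1}$ and $M_5(\cdot,0)=\Phi_4m_4^{f_1}$. Apply Lemma \ref{lem:m4} to $f_1$.
\end{proof}

We need more when only two entries are large. For $x\ge1/2$ and small $a=(a_1,\dots,a_n)$, write $d=\sum a_i$, $y=x+d$ and $m(x;a)=m(x,-y,a_1,\dots,a_n)$. Let $a^i$ be $a$ with $a_i$ omitted, and similarly $a^{ij}$. If $m$ vanishes near the origin, then
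\begin{equation}\label{rec}
\cD m(x;a)=\sum_{i<j}a_{ij}m(x;a_{ij},a^{ij})+\sum_i\big[(x+a_i)m(x+a_i;a^i)-(y-a_i)m(x;a^i)\big].
\end{equation}

\begin{lem}\label{lem:hl}
There are $c_0=c_0(\alpha)>0$ and a smooth function $h(x,b)$ on $\{x\ge\frac12,\ |b|\le3c_0\}$ with the following properties. It is odd in $b$, vanishes for $x\le3/4$, and all its derivatives are $O(x^{2-\alpha}e^{2x})$. For $|a_1|,|a_2|,|a_3|\le c_0$ and $j=0,1$,
\begin{align}
|\partial_x^jM_5(x;a)|&\lesssim x^{3-\alpha}e^{2x}\big(|d|+|a_1a_2a_3|\big),\label{hl1}\\
\Big|M_5(x;a)-\sum_ih(x,a_i)\Big|&\lesssim x^{3-\alpha}e^{2x}\big(|d|+K_3^\alpha K_5\big).\label{hl2}
\end{align}
If $f=\omega$ on $[2,\infty)$ and $x\ge3$, then the coefficient of $b^3$ in the Taylor series of $h(x,\cdot)$ at $0$ is $\frac{\alpha(\alpha+2)}{12p}x^{-\alpha-2}$.
\end{lem}

\begin{proof}
We separate the contribution of the dispersion of the small entries. Let
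\[g(x,z,\theta)=-\frac{f[x,z]}{\omega[x,z]-\theta}.\]
For small $|x-z|$ and $\theta$, all its derivatives are $O(xe^{2x})$. We have $m_3(x;b)=g(x,x+b,|b|^\alpha)$. For $a=(a_1,a_2)$ put $z_i=x+a_i$, $\theta_i=|a_i|^\alpha$, $\theta_3=|a_{12}|^\alpha$ and $\theta_4=\omega[a_1,-a_2]$. Then $\Phi_4=-a_{12}(\omega[x,y]-\theta_4)$, and \eqref{rec} gives
\[\cD m_3=a_{12}g(x,y,\theta_3)+z_1[g(y,z_1,\theta_2)-g(x,z_1,\theta_1)]+z_2[g(y,z_2,\theta_1)-g(x,z_2,\theta_2)].\]
Replacing $y$ by $x$ in the brackets changes them by $a_{12}$ times a smooth function. What then remains of the last two terms is a mixed second difference of $zg(x,z,\theta)$ in $(z,\theta)$. It is therefore a smooth multiple of
\[(a_1-a_2)(\theta_1-\theta_2)=a_{12}(2\theta_4-\theta_1-\theta_2).\]
Thus $m_4(x;a)=\mathcal G(x,a,\theta_1,\dots,\theta_4)$, where $\mathcal G$ is smooth and all its derivatives are $O(W)$, with $W=x^{2-\alpha}e^{2x}$.

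Write $m_4=m^0+m^1$ with $m^0=\mathcal G(x,a,0)$. The $\theta_i$ are $C^1$ and homogeneous of degree $\alpha$ in $a$, so for every $j$
\begin{equation}\label{m1}
|\partial_x^jm^1|\lesssim W|a|^\alpha,\qquad|\partial_x^j\nabla_am^1|\lesssim W|a|^{\alpha-1}.
\end{equation}
With $\varphi=f\circ\omega^{-1}$ we have $g(x,z,0)=-\varphi[\omega(x),\omega(z)]$. Therefore
\[m^0(x;a)=q(x,y)+z_1\psi(x,y,z_1)+z_2\psi(x,y,z_2),\]
where $q(x,y)=f[x,y]/\omega[x,y]^2$ and $\psi(x,y,z)=\varphi[\omega(x),\omega(y),\omega(z)]$ are symmetric.

Now let $a=(a_1,a_2,a_3)$ with $d=0$, and insert $m^0$ in \eqref{rec}. The $\psi$-terms in the second sum cancel, because both halves equal $\sum_{i\ne j}(x+a_i)(x-a_j)\psi(x,x+a_i,x-a_j)$. What is left is $\sum_ih(x,a_i)$, where
\[h(x,b)=-b\,m^0(x;b,-b)+(x+b)q(x,x+b)-(x-b)q(x,x-b).\]
Let $\mathcal R=M_5-\sum h(x,a_i)$ be the contribution of $m^1$. Its $i$th bracket in \eqref{rec} equals
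\[a_i\Big(m^1(x+a_i;a^i)+m^1(x;a^i)+x\int_0^1\partial_xm^1(x+ta_i;a^i)\,dt\Big).\]
So \eqref{m1} gives $|\partial_x^j\nabla_a\mathcal R|\lesssim xWK_3^\alpha$ along the plane $d=0$. By oddness and symmetry, $\mathcal R=0$ when one $a_i$ vanishes. Hence $|\partial_x^j\mathcal R|\lesssim xWK_3^\alpha K_5\lesssim xW|a_1a_2a_3|$. By \eqref{third}, also $|\partial_x^j\sum h(x,a_i)|\lesssim W|a_1a_2a_3|$.

This proves \eqref{hl1} and \eqref{hl2} for $d=0$. In general, subtract $d$ from the largest $a_i$ and use $|\partial_x^j\nabla_aM_5|\lesssim xW$.

Finally, if $f=\omega$ near $x$, then $\psi=0$ and $q=1/\omega[\cdot,\cdot]$. The last assertion follows by homogeneity from
\[\frac p{\omega[1,1+b]}=1-\frac\alpha2b+\frac{\alpha(\alpha+2)}{12}b^2-\frac{\alpha(\alpha+2)}{24}b^3+O(b^4).\qedhere\]
\end{proof}

\section{Local-in-time almost conservation law}\label{sec:acl}
Fix a smooth even function $0\le\chi\le1$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Take $f(x)=\chi(x)\omega(x)e^{2|x|}$. Let $0<\sigma\le1$, let $u$ be real with mean zero, and write $u_\xi=\widehat u(\xi/\sigma)$. Define
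\[\Lambda_n(m)=\frac{\sigma^{\alpha(n-3)}}{n!}\sum_{\xi\in\Gamma_n\cap(\sigma\Z\setminus\{0\})^n}m(\xi)\prod_iu_{\xi_i}.\]
In particular $\Lambda_2(m_2)=\frac12\sum_k\chi(\sigma k)|k|^\alpha e^{2\sigma|k|}|\widehat u(k)|^2$. For symmetric $m$, equation \eqref{eq} gives
\begin{equation}\label{dt}
\frac d{dt}\Lambda_n(m)=i\sigma^{-p}\big(\Lambda_n(\Phi_nm)-\Lambda_{n+1}(\cD m)\big).
\end{equation}

\begin{prop}\label{prop:acl}
There is a functional $\mathcal E_\sigma$ such that
\begin{equation}\label{close}
|\mathcal E_\sigma(u)-\Lambda_2(m_2)|\lesssim_\alpha\sigma^\alpha(1+\|u\|_{G^{\sigma,\alpha/2}})^5,
\end{equation}
and such that the solutions of Theorem \ref{thm:lwp} with $s=\alpha/2$ satisfy, for every $\eps>0$,
\begin{equation}\label{acl}
|\mathcal E_\sigma(u(t))-\mathcal E_\sigma(u_0)|\lesssim_{\alpha,\eps}\sigma^{3\alpha-\eps}(1+\|u_0\|_{G^{\sigma,\alpha/2}})^6,\qquad|t|\le\delta/2.
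\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: admissible remainders.} Call a multiplier $R$ on the lattice admissible if it is supported in $K\gtrsim1$ and
\[|R|\lesssim Ke^S\sigma^{1-\alpha/2}(K_3K_4K_5)^{\alpha/2}\quad(n=5),\qquad|R|\lesssim Ke^SK_3\quad(n=6).\]
Since $\alpha\ge2$, in both cases we have, with $\xi=\sigma k$ and $0<\eps\le1$,
\[\sigma^{\alpha(n-3)-p}|R|\lesssim\sigma^{3\alpha}K^{-1}\prod_i|k_i|^{\alpha/2}e^{\sigma|k_i|}\lesssim\sigma^{3\alpha-\eps}\prod_i|k_i|^{\alpha/2-\eps/6}e^{\sigma|k_i|}.\]
By Lemma \ref{lem:multi}, the time integral of $\sigma^{-p}\Lambda_n(R)$ is bounded by the right side of \eqref{acl}. As $K_5\ge\sigma$, the quintic condition holds wherever
\begin{equation}\label{adm}
|R|\lesssim Ke^SK_4^\alpha K_5,\qquad\text{or}\qquad|R|\lesssim Ke^SK_3K_4K_5\ \text{ and }\ K_3K_4K_5\gtrsim\sigma.
\end{equation}

\emph{Step 2: the quintic correction.} If $|a_i|\le c_0$, then $|\sum_{i\le3}\omega(a_i)|\lesssim c_0^2|d|+|a_1a_2a_3|$ by Lemma \ref{lem:phase}. After decreasing $c_0$, there is therefore $C_0$ such that
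\begin{equation}\label{ph5}
|\partial_x\Phi_5(x;a)|\lesssim|\Phi_5(x;a)|\sim x^\alpha|d|\qquad\text{if }|d|\ge C_0|a_1a_2a_3|.
\end{equation}
Set $m_5=M_5/\Phi_5$ on the tuples with nonzero entries such that either
\begin{itemize}
\item $K_3>c_0$ and $|\Phi_5|\ge K^\alpha K_5$, or
\item the tuple is a permutation of $(x,-y,a)$ with $x\ge1/2$, $|a_i|\le c_0$ and $|d|\ge C_0|a_1a_2a_3|$.
\end{itemize}
Set $m_5=0$ elsewhere. By Lemma \ref{lem:M5}, \eqref{hl1} and \eqref{ph5}, $|m_5|\lesssim K^{3-2\alpha}e^S$. The same bound holds for $\partial_xm_5(x;a)$ when $|a_i|\le c_0$, because there the cutoff does not involve $x$. By \eqref{mn} and \eqref{dt},
\begin{equation}\label{ident}
\frac d{dt}\sum_{n=2}^5\Lambda_n(m_n)=-i\sigma^{-p}\big(\Lambda_5(M_5-\Phi_5m_5)+\Lambda_6(\cD m_5)\big).
\end{equation}

We have $|\cD m_5|\lesssim e^S$ everywhere. If $K_3\le c_0/2$, then \eqref{rec} and the mean value theorem give $|\cD m_5|\lesssim K_3e^S$. So $\cD m_5$ is admissible. The quintic remainder is the restriction of $M_5$ to three regions.
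\begin{enumerate}
\item[(a)] $K_3>c_0$ and $|\Phi_5|<K^\alpha K_5$. If $K_4\ll K_3$, Lemma \ref{lem:phase} gives $|\Phi_5|\ge cK^\alpha K_3-CK^\alpha K_4>K^\alpha K_5$. Hence $K_4\gtrsim1$, and Lemma \ref{lem:M5} gives the first condition in \eqref{adm}.
\item[(b)] $K_3\le c_0$ and $0<|d|<C_0|a_1a_2a_3|$. Then $|d|\ge\sigma$, and \eqref{hl1} gives the second condition in \eqref{adm}.
\item[(c)] $K_3\le c_0$ and $d=0$. Then $K_3\sim K_4$, so $M_5-\sum h(x,a_i)$ is admissible by \eqref{hl2}.
\end{enumerate}
Up to admissible terms, the right side of \eqref{ident} is thus
\begin{equation}\label{left}
-i\sigma^{2\alpha-p}\sum_{x>0}|u_x|^2\,\Lambda_3\Big(\mathbf 1_{\{\max|a_i|\le c_0\}}\sum_ih(x,a_i)\Big),
\end{equation}
where $h$ is extended by zero to $x<1/2$.

\emph{Step 3: removal of \eqref{left}.} Let $\zeta$ be a smooth even cutoff that equals $1$ on $[-c_0,c_0]$ and is supported in $[-2c_0,2c_0]$. Put $w(x,b)=\zeta(b)h(|x|,b)/b$. The functions $f_b(x)=xw(x,b)$ lie in $\cF^1$, uniformly in $b$. Define
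\[\mathcal E_\sigma=\sum_{n=2}^5\Lambda_n(m_n)+\mathcal C,\qquad
\mathcal C=\frac{\sigma^{2\alpha}}2\sum_b|u_b|^2\big(\Lambda_2(m_2^{f_b})+\Lambda_3(m_3^{f_b})\big).\]
The derivative of $\mathcal C$ has three parts.

First, the quartic part of $\mathcal C$ equals $\sigma^{2\alpha}\sum_{x>0}|u_x|^2\Lambda_2(w(x,\cdot))$. Differentiating $|u_b|^2$ in it gives
\[i\sigma^{2\alpha-p}\sum_{x>0}|u_x|^2\Lambda_3\Big(\sum_i\zeta(a_i)h(x,a_i)\Big).\]
This cancels \eqref{left} and leaves the terms with $\max|a_i|>c_0$. For those, $K_4\gtrsim1$, and the multiplier is $O(e^SK_5)$ because $\zeta h$ is odd, bounded and Lipschitz in $b$. They are admissible.

Second, differentiating $|u_b|^2$ in the quintic part gives a sextic multiplier of size $O(|b|e^S)$, and $|b|\le K_3$.

Third, differentiating the bracket gives the sextic multiplier $\cD m_3^{f_b}$, up to a constant. By Lemma \ref{lem:m4}, it and its gradient are $O(e^S)$. It vanishes when its two smallest entries add up to zero, so it is $O(K_3e^S)$. Hence all terms of $\frac d{dt}\mathcal E_\sigma$ are admissible.

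\emph{Step 4: conclusion.} Each correction has the form $\Lambda_n(m)$ with $3\le n\le5$ and $|m|\lesssim K^\alpha e^S\sim\sigma^\alpha|k_1k_2|^{\alpha/2}e^S$, where $k_1,k_2$ are the two largest frequencies. Young's inequality and $\alpha/2>1/2$ give \eqref{close}, as well as the continuity of $\mathcal E_\sigma$ on $G^{\sigma,\alpha/2}$.

If $u_0$ is a trigonometric polynomial, Theorem \ref{thm:lwp} applies on $[-\delta/2,\delta/2]$ with a radius slightly larger than $\sigma$. All the series above then converge absolutely, and \eqref{acl} follows. The general case follows by density and continuous dependence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The transformation $u\mapsto u(t,x+mt)-m$, with $m=\widehat u_0(0)$, reduces the problem to mean zero. Uniqueness follows from Theorem \ref{thm:lwp}.

Let $\sigma\le\min\{1,\sigma_0/2\}$. Then $\|u_0\|_{G^{\sigma,\alpha/2}}$ is bounded in terms of $A,\alpha,\sigma_0,s$. Since $|\int u^3|\lesssim\|u\|_{L^2}^2\|u\|_{H^1}$, the conservation laws bound $\|u(t)\|_{H^{\alpha/2}}$ in terms of the same quantities. Hence there is $A_1$, independent of $\sigma$ and $t$, such that
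\[\Lambda_2(m_2)(0)\le A_1,\qquad\|u(t)\|_{G^{\sigma,\alpha/2}}^2\le A_1\big(1+\Lambda_2(m_2)(t)\big).\]
Put $B^2=2A_1(A_1+2)$. As long as $\|u\|_{G^{\sigma,\alpha/2}}\le B$, we may apply \eqref{acl} with $\eps=3\alpha-\beta$ on successive intervals of a fixed length. We use \eqref{close} only at the two endpoints, and obtain
\[\Lambda_2(m_2)(t)\le A_1+C_B\big(\sigma^\alpha+(1+|t|)\sigma^\beta\big).\]
Take $\sigma=\rho(T):=c_1(1+T)^{-1/\beta}$ with $c_1$ small. For $|t|\le T$ the right side is at most $A_1+1$, so $\|u(t)\|^2_{G^{\sigma,\alpha/2}}\le B^2/2$. By continuity, the solution exists on $[-T,T]$ and
\[u\in C([-T,T];G^{\rho(T),\alpha/2})\subset C([-T,T];G^{\rho(T)/2,s}).\]

Let $\delta_0$ be the lifespan in Theorem \ref{thm:lwp} for data of size $A$ in $G^{\sigma_0,s}$. For $T\le\delta_0$ the claim is contained in that theorem. For $T\ge\delta_0$, we have $cT^{-1/\beta}\le\rho(T)/2$ if $c$ is small. \qed

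\section{Chains of resonances}\label{sec:chain}
From now on $\alpha>2$.

\subsection{Links}
Let $\xi\in\Gamma_n$ with $\Phi_n(\xi)=0$. For $A\subset\{1,\dots,n\}$, put
\[\xi_A=\sum_{i\in A}\xi_i,\qquad\omega_A=\sum_{i\in A}\omega(\xi_i),\qquad\Delta_A=\omega(\xi_A)-\omega_A.\]
We call $\xi$ \emph{simple} if the $|\xi_i|$ are distinct and nonzero, and $\Delta_A\ne0$ for $2\le|A|\le n-2$. By Lemma \ref{lem:phase}, the first condition already gives $\Delta_A\ne0$ for $|A|=2,3$. The \emph{amplitude} of a simple $\xi$ is
\[\cT(\xi)=\sum_{\text{trees}}\ \prod_{\text{inner edges}}\frac{\xi_A}{\Delta_A}.\]
The sum runs over trivalent trees with leaves $1,\dots,n$, and $A$ is the set of leaves on either side of the edge.

The meaning of $\cT$ is as follows; compare the recursion in \cite{BG}. Insert $u=\sum_A\big(\prod_{i\in A}\epsilon_i\big)U_A(t)e^{i\xi_Ax}$ in \eqref{eq}, where the $\epsilon_i$ are commuting symbols with $\epsilon_i^2=0$. This gives
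\begin{equation}\label{formal}
\dot U_A=i\omega(\xi_A)U_A-\frac{i\xi_A}2\sum_{\emptyset\ne A'\subsetneq A}U_{A'}U_{A\setminus A'}.
\end{equation}
By induction on $|A|$, there is a solution with constants $B_A$, $B_{\{i\}}=1$, of the form
\begin{equation}\label{secular}
U_A=B_Ae^{i\omega_At}\quad(|A|\le n-2),\qquad U_A=-i\xi_A\cT\,te^{i\omega_At}\quad(|A|=n-1).
\end{equation}

For $x,y>0$, a \emph{link from $x$ to $y$} is a simple tuple $(x,-y,a_1,\dots,a_r)$ with $\cT\ne0$. We call the $a_i$ its \emph{pumps}.

\begin{lem}\label{lem:three}
Let $0<\theta<1/2$, and let $x$ range over a compact subset of $[3,\infty)$. For all sufficiently small $d\ne0$ there is a link from $x$ to $x+d$ with pumps $(\theta b,\,b,\,d-(1+\theta)b)$, where $|b|\sim|d|^{1/p}$ and $bd<0$.
\end{lem}

\begin{proof}
The equation $\Phi_5=0$ reads
\[d\,\omega[x,x+d]=-\big((1+\theta)^p-1-\theta^p\big)\omega(b)+O(|b|^\alpha|d|+|d|^p).\]
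The intermediate value theorem gives a solution $b$ of the stated size and sign. The five moduli are distinct, so the tuple is simple.

To see that $\cT\ne0$, we use the relation between amplitudes and additional conservation laws, in the spirit of \cite{ZS}. Take $f=\chi\omega$. Let $F_n=\sum m_n(\xi_{A_1},\dots,\xi_{A_n})\prod U_{A_i}$, summed over the partitions of $\{1,\dots,5\}$ into $n$ blocks. As in \eqref{dt}, equations \eqref{formal} and \eqref{mn} give $\frac d{dt}(F_2+F_3+F_4)=-iM_5(\xi)$. If $\cT=0$, then each $F_n$ is constant by \eqref{secular}, so $M_5(\xi)=0$. But Lemma \ref{lem:hl} gives
\[M_5(\xi)=-\frac{\alpha(\alpha+2)}{4p}\,\theta(1+\theta)\,x^{-\alpha-2}b^3+O(|b|^5+|b|^{\alpha+1}).\]
This is nonzero for small $b$, because $\alpha>2$.
\end{proof}

\begin{lem}\label{lem:add}
Take a link from $x$ to $y>3$ with $r\ge3$ pumps, and let $\eps>0$. There is a link from $x$ to $y$ with $r+3$ pumps, the first $r$ of which are within $\eps$ of the given ones. The three new pumps have modulus less than $\eps$. One of them has a prescribed sign, and its modulus is less than $\eps$ times that of each of the other two.
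\end{lem}

\begin{proof}
The numbers $\omega'(a_i)$ are distinct, so $a\mapsto(\sum a_i,\sum\omega(a_i))$ is a submersion. For small $d$ we can therefore perturb the given link to a link from $x$ to $y-d$. Append the pumps of a link from $y-d$ to $y$ given by Lemma \ref{lem:three}, with $\theta<\eps$ and the appropriate sign of $d$.

We determine which $\Delta_A$, $2\le|A|\le r+3$, vanish for the resulting tuple when $d$ is small. If $A$ contains between $2$ and $r$ of the $r+2$ old entries, then $\Delta_A\ne0$ by continuity. Otherwise, passing to the complement, we may assume that $A$ contains at most one old entry. If $|A|\le3$, then $\Delta_A\ne0$. If $A$ consists of an old entry $k$ and the three new ones, then $\Delta_A=d(\omega'(k)-\omega'(y)+o(1))$, which is nonzero unless $k=-y$.

So, up to complements, only the set $A_0$ formed by $-y$ and the new pumps has $\Delta_{A_0}=0$. Now perturb the old and the new pumps, keeping the sum of each group fixed and changing their sums of $\omega$ by opposite nonzero amounts. The resulting tuples are simple. As the perturbation tends to zero, $\Delta_{A_0}\cT$ tends to $-(y-d)$ times the product of the amplitudes of the two links. This limit is nonzero.
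\end{proof}

\subsection{Frequency shifts and integer chains}
Set
\[\kappa(k,m)=\frac{k+m}{\omega(k+m)-\omega(k)-\omega(m)}=\frac1{km\,Q_3(k,m,-k-m)}.\]
For $k,m>0$ define
\[\gamma(k,m)=\kappa(k,m)+\kappa(k,-m)\quad(k\ne m),\qquad\gamma(k,k)=\tfrac12\kappa(k,k)=\frac{k^{-\alpha}}{2^p-2}.\]
These will be the coefficients of the quartic Birkhoff normal form. By Lemma \ref{lem:phase},
\begin{equation}\label{gamma}
|\gamma(k,m)|\lesssim\max\{k,m\}^{-\alpha},\qquad\gamma(k,m)=\gamma_c(k,m)+c_*k^{-\alpha}\mathbf 1_{k=m},
\end{equation}
where $\gamma_c$ is continuous and $c_*=\frac1p-\frac1{2^p-2}>0$.

Let $L=(L_k)_{k>0}$ be a finitely supported integer vector, with $\ell^1$ norm $|L|$. We call $L$ \emph{resonant} if $\sum L_kk=\sum L_k\omega(k)=0$. A link $\xi$ has the resonant vector $\sum\operatorname{sgn}(\xi_i)e_{|\xi_i|}$. Given a finite set $\cP\subset(0,\infty)$, let $L'$ and $L''$ be the restrictions of $L$ to $\cP$ and to its complement, and put
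\[\Theta_L(m)=\sum_kL_k\,k\,\gamma(k,m),\qquad\Theta_L=(\Theta_L(m))_{m\in\cP}.\]

\begin{prop}\label{prop:chain}
Let $\alpha>2$ be rational. There is $r=r(\alpha)\ge9$ such that, for every $R>1$, there exist integers $0<x_0<\dots<x_J$ with $x_J\ge Rx_0$, a set $\cP\subset\{1,\dots,x_0-1\}$, and links from $x_{j-1}$ to $x_j$ with $r$ pumps each, whose moduli form disjoint subsets of $\cP$. Their vectors $L^1,\dots,L^J$ satisfy the following.
\begin{enumerate}
\item[(i)] Let $L\ne0$ be resonant with $|L'|\le4r$. Then $|L''|\ge2$. If $|L''|=2$ and $L$ is nonzero at one of $x_0,\dots,x_J$, then $L=\pm(L^{i+1}+\dots+L^j)$ for some $i<j$.
\item[(ii)] The vectors $\Theta_{L^j}$ are linearly independent, and they are orthogonal to a vector $\bar I\in(0,\infty)^{\cP}$.
\item[(iii)] $\Theta_L\cdot\bar I\ne0$ for every resonant $L$ with $|L'|<3r$ and $L''=\pm(e_{m_1}+e_{m_2})$.
\end{enumerate}
\end{prop}

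\begin{proof}
Write $p=p_1/p_2$ in lowest terms. Let $r$ be a multiple of $3$ with $r\ge(p_1p_2-1)2^{p_1p_2}+2$. By homogeneity, it suffices to find rational frequencies.

\emph{Step 1: the points $x_j$.} Put $d_j=x_j-x_{j-1}$ and $E_j=\omega(x_j)-\omega(x_{j-1})$. Perturbing a fine arithmetic progression, choose $3<x_0<\dots<x_J<4R$ with $x_J>Rx_0$, such that $d_j$ is strictly decreasing and $E_j$ is strictly increasing. We take the $d_j<1$ so small that Lemma \ref{lem:three} gives links from $x_{j-1}$ to $x_j$ with pumps of modulus less than $1$. We also require
\begin{equation}\label{genx}
\omega\Big(\sum n_ix_i\Big)\ne\sum n_i\omega(x_i)\qquad\text{for }n\in\Z^{J+1},\ 2\le|n|\le8r+1.
\end{equation}
This condition is open and dense. Indeed, equality on an open set would give $|\sum n_lx_l|=x_i$ there whenever $n_i\ne0$, and hence $|n|\le1$. We may thus take the $x_j$ to be $p_2$th powers of positive rationals, so that $d_j,E_j\in\Q$.

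\emph{Step 2: real links and (ii).} Use Lemma \ref{lem:add} to lengthen each link to $r-6$ pumps. Then apply it twice more to each link, with opposite signs. Each time, take the new pumps much smaller than all earlier pumps of all links. The $j$th link then has pumps $b_j^+>0>b_j^-$ whose moduli differ by an arbitrarily large factor from that of every other entry of every link. A small perturbation makes the moduli of all pumps distinct.

By \eqref{gamma}, $m^{\alpha-1}|k\gamma(k,m)|\lesssim\min\{k/m,(m/k)^{\alpha-1}\}$. So for $m=|b_j^\pm|$, the vector $m^{\alpha-1}(\Theta_{L^i}(m))_{i\le J}$ is as close as we wish to $\pm e_j/(2^p-2)$. Hence every vector of $\R^J$ is a nonnegative combination of the columns of the matrix $(\Theta_{L^i}(m))$. Applying this to minus the sum of all columns gives (ii), for any $\cP$ that contains the moduli of the pumps.

\emph{Step 3: the set $\cP$ and (iii).} Within distance $\eps$ of the modulus of each pump, choose $3r$ further distinct points, which we call spectators. Let $\cP$ consist of the spectators and the moduli of the pumps. We claim that for small $\eps$, if $L$ is as in (iii) with real $m_1,m_2>0$, then $\Theta_L$ is not in the span of the $\Theta_{L^j}$.

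Suppose that $\widetilde L=L-\sum v_jL^j$, with $v\in\R^J$, satisfies $\Theta_{\widetilde L}=0$. As $|L'|<3r$, each $m\in\cP$ is within $2\eps$ of a spectator $m'$ with $\widetilde L_{m'}=0$. By \eqref{gamma}, the functions $k\gamma_c(k,\cdot)$, $k>0$, are locally equicontinuous. Therefore, as $\eps\to0$,
\[0=\Theta_{\widetilde L}(m)-\Theta_{\widetilde L}(m')=c_*m^{1-\alpha}\widetilde L_m+o(1+|v|).\]
On the pumps of the $j$th link, $\widetilde L_m=L_m\mp v_j$. So $v$ is bounded and is within $o(1)$ of an integer vector $\bar v$, and $L'=\sum\bar v_j(L^j)'$. In particular $|\bar v|\le2$. After changing the sign of $\bar v$ if necessary, resonance gives
\[m_1+m_2=\sum\bar v_jd_j,\qquad m_1^p+m_2^p=\sum\bar v_jE_j.\]
If $\bar v=e_i-e_j$, the two right sides have opposite signs, which is impossible. Otherwise $\bar v\ge0$ and $m_1+m_2\le2$. Then $\sum\bar v_jE_j\ge3^\alpha(m_1+m_2)>m_1^p+m_2^p$, again a contradiction. This proves the claim.

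Once the frequencies are integers, (iii) concerns finitely many $L$. It then holds for a generic $\bar I$ satisfying (ii).

Fix the $x_j$, and let $a=(a_i)$ list all pumps and spectators. Steps 2 and 3 are stable under small perturbations of $a$. They therefore hold on a nonempty open subset $\mathcal M$ of the manifold defined by
\begin{equation}\label{constr}
\sum_{i\in\text{link }j}a_i=d_j,\qquad\sum_{i\in\text{link }j}\omega(a_i)=E_j\qquad(1\le j\le J).
\end{equation}

\emph{Step 4: (i) is generic.} A resonant $L$ with $|L'|\le4r$, which has either $|L''|\le1$, or $|L''|=2$ and a nonzero entry at some $x_i$, gives a relation
\begin{equation}\label{rel}
\omega\Big(\xi+\sum\ell_ia_i\Big)=\omega(\xi)+\sum\ell_i\omega(a_i),\qquad\xi\in\{0,x_0,\dots,x_J\},\quad|\ell|\le4r.
\end{equation}
Here, after a change of sign of $L$, we have $\ell_i=\operatorname{sgn}(a_i)L_{|a_i|}$, and the signed frequencies of $L''$ are the nonzero ones among $\xi$ and $-\xi-\sum\ell_ia_i$.

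Suppose that \eqref{rel} holds on an open subset of $\mathcal M$. Put $t_i=\omega'(a_i)$ and $t=\omega'(\xi+\sum\ell_ia_i)$. Any $r-2$ pumps of a link vary freely. So we can choose a point of this subset at which, in each link, four of the $t_i$ have irrational cross-ratio. Lagrange multipliers give
\[\ell_i(t-t_i)=\lambda_j+\mu_jt_i\]
on the $j$th link, and $\ell_i(t-t_i)=0$ for spectators. If $\lambda_j+\mu_jt\ne0$, a nonconstant M\"obius map sends the $t_i$ to the integers $\ell_i$. This is impossible, as such maps preserve cross-ratios. Hence $(\ell_i+\mu_j)(t-t_i)=0$.

The $t_i$ are distinct. So $\ell$ equals an integer $v_j$ on the $j$th link and $0$ on the spectators, apart from an additional term $n_0e_{i_0}$ at one index. With $\xi'=\xi+\sum v_jd_j$ and $E'=\omega(\xi)+\sum v_jE_j$, relation \eqref{rel} becomes
\[\omega(\xi'+n_0a_{i_0})=E'+n_0\omega(a_{i_0})\]
for $a_{i_0}$ in an interval. If $n_0\ne0$, differentiation forces $n_0=\pm1$ and $\xi'=E'=0$. In all cases $\omega(\xi')=E'$. By \eqref{genx}, the coefficient vector of $\xi'$ with respect to $x_0,\dots,x_J$ has norm at most $1$.

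If $\xi=0$, these coefficients add up to $0$. Then $v=0$, and $|\sum\ell_ia_i|$ is zero or lies in $\cP$; this forces $L=0$. If $\xi=x_i$, they add up to $1$. Then $\xi'=x_j$ for some $j$, so $n_0=0$ and $L$ is as in (i). Thus (i) holds outside finitely many closed nowhere dense subsets of $\mathcal M$.

\emph{Step 5: rational points are dense in $\mathcal M$.} For the $j$th link write $a_i=s_i(n_i/n_0)^{p_2}$, with $s_i=\pm1$ and $n_0,\dots,n_r>0$. Then \eqref{constr} defines the variety
\[V:\quad\sum_{i=1}^rs_in_i^{p_2}=d_jn_0^{p_2},\qquad\sum_{i=1}^rs_in_i^{p_1}=E_jn_0^{p_1}\]
in $\mathbb P^r$. Where the Jacobian has rank less than $2$, the ratios of the nonzero coordinates take finitely many values. So there are only finitely many such points, and points of $\mathcal M$ are not among them.

By Bertini's theorem, there is a rational hyperplane section $V'$ of $V$ that is a smooth complete intersection and has a real point arbitrarily near a given point coming from $\mathcal M$. It is geometrically integral, of dimension $r-3$ and degree $p_1p_2$. Each sign occurs at least twice among the $s_i$. Hence $V$ contains a rational line, and $V'(\Q)\ne\emptyset$.

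By \cite[Theorem 1.1]{BHB}, a smooth geometrically integral projective variety $X$ over $\Q$ satisfies weak approximation if $\dim X\ge(\deg X-1)2^{\deg X}-1$. So $V'(\Q)$ is dense in $V'(\R)$. We can therefore choose a rational point of $\mathcal M$ at which (i) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:loss}}\label{sec:loss}

\subsection{Growth of analytic norms}

\begin{prop}\label{prop:growth}
Let $\alpha>2$ be rational and let $\sigma_0,\rho,\eps>0$. Then $e^{\rho|k|}|\widehat u(t,k)|$ is unbounded as $t\ge0$, $k\in\Z$, and $u_0$ ranges over the real mean-zero trigonometric polynomials with $\|u_0\|_{G^{\sigma_0,0}}<\eps$.
\end{prop}

\begin{proof}
Suppose that it is bounded. Put $\vartheta=\rho/(2\sigma_0)$, and apply Proposition \ref{prop:chain} with $R>\max\{1,2r/\vartheta\}$. Fix an integer $N\ge4r\max\{x_J,x_0/\vartheta\}$. Constants may depend on these choices, but not on the small parameter $\eta$ below.

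\emph{Step 1: the Birkhoff normal form.} In the variables $z_k=\widehat u(k)/\sqrt k$, $1\le k\le N$, the Galerkin truncation of \eqref{eq} is $\dot z=i\partial_{\bar z}H$, where
\[H=H_2-\frac16\sum_{k_1+k_2+k_3=0}\widehat u(k_1)\widehat u(k_2)\widehat u(k_3),\qquad H_2=\sum_k\omega(k)|z_k|^2.\]
Assign the vector $L=\mu-\nu$ to the monomial $z^\mu\bar z^\nu$. The finite-dimensional Birkhoff theorem (see, e.g., \cite{Gre}) gives an analytic symplectic map $\phi(z)=z+O(|z|^2)$ with
\[H\circ\phi=H_2+Z+O(|z|^{4r+1}),\]
where $Z$ is a sum of monomials of degrees $3$ to $4r$ with resonant vectors. The map $\phi$ commutes with spatial translations, so every monomial of $\phi_k$ has total frequency $k$. Consequently, for small $\tau>0$,
\begin{equation}\label{equiv}
|z_k|\lesssim\tau^k\ \text{ for all }k\quad\Longrightarrow\quad|\phi^{\pm1}(z)_k|\lesssim\tau^k\ \text{ for all }k.
\end{equation}

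From now on $z$ denotes the new variables. Split $z=(z',z'')$ according to $\cP$, and put $I_m=m|z_m|^2$ for $m\in\cP$. By (i),
\begin{equation}\label{Z}
H_2+Z=H_0(I)+\sum_{k\notin\cP}\Omega_k(I)|z_k|^2+Z_{\rm ch}+Z_{\rm ext}+O(|z''|^3).
\end{equation}
Here $Z_{\rm ch}$ is quadratic in the chain variables $z_{x_j},\bar z_{x_j}$, and its monomials have vectors $\pm(L^{i+1}+\dots+L^j)$. The part $Z_{\rm ext}$ is quadratic in the other components of $z'',\bar z''$, and its monomials have nonzero vectors. For $m\in\cP$, put $\Omega_m=m\,\partial H_0/\partial I_m$.

By Lemma \ref{lem:phase}, $Z$ has no cubic terms, and its quartic terms depend only on the $|z_k|^2$. Thus $Z_{\rm ext}$ has degree at least $3$ in $z',\bar z'$. The first Birkhoff step shows that the quartic part of $Z$ is the resonant part of $-\frac18\sum\kappa(k_1,k_2)\prod_{i\le4}\widehat u(k_i)$, summed over $0<|k_1+k_2|\le N$. Hence
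\begin{equation}\label{Omega}
\Omega_k(I)=\omega(k)-k\sum_{m\in\cP}\gamma(k,m)I_m+O(|I|^2),\qquad k\le N-x_0.
\end{equation}

We claim that the monomial of degree $r+2$ with vector $L^j$ has a nonzero coefficient in $Z$. Take the formal solution \eqref{secular} built from all entries of the $j$th link except $-x_j$, treating $z$ and $\bar z$ as independent variables. Its frequencies are at most $N$. Its image under $\phi^{-1}$ solves the normal form equations and has the same secular term. For $|A|\le r$, the coefficients of the image are still multiples of $e^{i\omega_At}$. For $2\le|A|\le r$ they vanish by induction: since $\Delta_A\ne0$, no monomial of $Z$ forces them, and they are not free oscillations. So the secular term, which is nonzero because $\cT\ne0$, can only be produced by the monomial in question.

\emph{Step 2: the data.} By (ii), \eqref{Omega} and the implicit function theorem, there is $I^\eta=\eta^2(\bar I+O(\eta^2))$ such that $\Omega=\Omega(I^\eta)$ satisfies
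\begin{equation}\label{tune}
L^j\cdot\Omega=0\qquad(1\le j\le J).
\end{equation}
Let $z_m(0)=(I_m^\eta/m)^{1/2}$ for $m\in\cP$, let $z_{x_0}(0)=\eta^{2r}$, and let all other components vanish. Let $u$ solve \eqref{eq} with the trigonometric polynomial corresponding to $\phi(z(0))$ as datum. By \eqref{equiv}, $|\widehat u(0,k)|\lesssim\eta^{|k|/x_0}$.

Take $\eta=e^{-2\sigma_0x_0\lambda}$ with $\lambda$ a large integer. The function $\lambda^\alpha u(\lambda^pt,\lambda x)$ also solves \eqref{eq}, and its datum has $G^{\sigma_0,0}$ norm $O(\lambda^\alpha e^{-\sigma_0\lambda})<\eps$. Our assumption therefore gives
\begin{equation}\label{tail}
|\widehat u(t,k)|\lesssim\eta^{\vartheta|k|/x_0}\qquad(t\ge0,\ k\in\Z).
\end{equation}
So the first $N$ modes of $u$ solve the Galerkin system up to an error $O(\eta^{4r})$. Let $z(t)$ be their image under $\phi^{-1}$. By \eqref{equiv} and \eqref{tail},
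\begin{equation}\label{contra}
|z_{x_J}(t)|\lesssim\eta^{\vartheta R}=o(\eta^{2r}).
\end{equation}

\emph{Step 3: the linear system.} Replace $z'$ by $z'_*(t)=(e^{i\Omega_mt}z_m(0))_{m\in\cP}$ in the part of \eqref{Z} that is quadratic in $z''$, and put $w_k=e^{-i\Omega_kt}z_k$. The resulting linear system for $z''$ splits into two blocks.

By \eqref{tune}, the chain block is autonomous: $\dot w=i\eta^r(B+O(\eta))w$. Here $B$ is a fixed Hermitian tridiagonal matrix, and all $B_{j,j-1}\ne0$ by Step 1. The entry $(e^{i\tau B})_{J0}$ has the leading Taylor term $\frac{(i\tau)^J}{J!}\prod_jB_{j,j-1}$. It is therefore nonzero at some $\tau_0\in(0,1]$.

We claim that the propagator of the other block is bounded on $[0,\eta^{-r}]$, uniformly in $\eta$. For resonant $L$ we have $L\cdot\Omega=\eta^2(\nu_L+O(\eta^2))$, where $\nu_L=-\Theta_L\cdot\bar I$ if $L$ is supported in $[1,N-x_0]$. In the time variable $\tau=\eta^2t$, the Hamiltonian of the block is a finite sum of terms
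\[O(\eta^n)\,e^{i\eta^{-2}(L\cdot\Omega)\tau}q(w),\qquad n\ge\max\{1,|L'|/3\}.\]
Here $L$ is resonant, $q$ is a quadratic monomial with vector $L''$, and $n+2\ge3$ is the degree in $z',\bar z'$. This class of terms is closed under Poisson brackets, under which both $n$ and $L$ add.

A term with $\nu_L\ne0$ has a primitive in $\tau$ of the same class. The time-one flow of the primitive and its conjugate, with the appropriate sign, removes that term and creates only terms with larger $n$. Do this for $n=1,\dots,r-3$ in turn. After a linear change of variables $\mathrm{Id}+O(\eta)$, we are left with a remainder $O(\eta^{r-2})|w|^2$ and with terms that have $\nu_L=0$ and $|L'|<3r$. By (iii), the latter all have $q=w_k\bar w_l$, so they conserve $|w|^2$. Gr\"onwall's inequality on $0\le\tau\le\eta^{2-r}$ proves the claim.

\emph{Step 4: the nonlinear system.} Let $t\le\eta^{-r}$. As long as $|z''|\le\eta^{2r-1}$ and $|z'-z_*'|\le\eta$, we have
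\[\dot z_m=i\Omega_m(I(t))z_m+O(\eta^{4r-2}),\qquad m\in\cP.\]
This gives first $I(t)-I^\eta=O(\eta^{3r-1})$ and then $z'-z_*'=O(\eta^{2r})$. Hence $z''$ solves the linear system of Step 3 up to an error $O(\eta^{4r-2})$. By Duhamel's formula, it differs by $O(\eta^{3r-2})=o(\eta^{2r})$ from the linear solution, which is $O(\eta^{2r})$. The two assumed bounds thus persist up to time $\eta^{-r}$. In particular $|z_{x_J}(\tau_0\eta^{-r})|\gtrsim\eta^{2r}$, which contradicts \eqref{contra}.
\end{proof}

\subsection{From large norms to singularities}
A large Gevrey norm does not by itself limit the radius of a function. For solutions of \eqref{eq}, it does.

\begin{lem}\label{lem:univ}
Let $\rho>0$, and let $u$ be a real mean-zero solution as in Theorem \ref{thm:main}, with $\|u_0\|_{G^{0,0}}\le1$. Suppose that $u(t)\in G^{\rho,0}$ for every $t$ in a closed interval $I$ of length $1$. Then
\[|\widehat u(t,k)|\le C(\alpha,\rho)e^{-\rho|k|/2}\qquad(t\in I).\]
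\end{lem}

\begin{proof}
By Theorem \ref{thm:lwp}, $u\in C(I;G^{\rho,0})$. The function
\[F(y)=\log^+\sup\{|u(t,z)|:t\in I,\ |\operatorname{Im}z|\le y\}\]
is finite and nondecreasing on $[0,\rho)$, and it is convex by the three lines theorem. Let $y\ge\rho/2$, $0<h\le1$ and $y+6h<\rho$. Equation \eqref{eq} expresses $\partial_t^2u$ through terms of degree at most three in $u$. Therefore, on $I$,
\[|\widehat u|\le e^{F(y+6h)-(y+6h)|k|},\qquad|\widehat u|+|\partial_t^2\widehat u|\lesssim h^{-C}e^{3F(y)-(y-h)|k|}.\]
The interpolation inequality $\|g'\|_\infty^2\lesssim\|g\|_\infty(\|g\|_\infty+\|g''\|_\infty)$ on $I$ gives
\[|\widehat u|+|\partial_t\widehat u|\lesssim h^{-C}e^{\frac12F(y+6h)+\frac32F(y)-(y+\frac52h)|k|}.\]
On the other hand, $u^2=2|D_x|^\alpha u-2\partial_x^{-1}\partial_tu+\|u_0\|_{G^{0,0}}^2$. Estimating this on $|\operatorname{Im}z|\le y+2h$, we find
\[4F(y+2h)\le F(y+6h)+3F(y)+C\log(2/h).\]
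By convexity, the right derivative of $F$ satisfies $F'(y+6h)\ge\frac32F'(y)-Ch^{-1}\log(2/h)$.

If $F'(y)$ is large, the choice $h=F'(y)^{-1/2}$ yields $F'(y+6h)\ge\frac54F'(y)$. On iteration, $F'$ becomes infinite within distance $O(F'(y)^{-1/2})$ of $y$. Since $F'$ is finite on $[0,\rho)$, we conclude that $F'(\rho/2)\le C$. Thus $F(\rho/2)\le F(0)+C$. Finally,
\[e^{F(0)}\le\sum_k\min\{1,e^{F(\rho/2)-\rho|k|/2}\}\lesssim1+F(\rho/2).\]
The last two inequalities bound $F(\rho/2)$.
\end{proof}

\subsection{Conclusion}
For $n\ge1$, let $\mathcal U_n$ be the set of $\alpha>2$ for which there are a real mean-zero trigonometric polynomial $u_0$, a time $t>0$ and $k\in\Z$ with
\[\|u_0\|_{G^{n,0}}<1/n,\qquad e^{|k|/n}|\widehat u(t,k)|>n.\]
By Proposition \ref{prop:growth}, $\mathcal U_n$ contains every rational $\alpha>2$.

The set $\mathcal U_n$ is open. Indeed, let $u$ and $v$ have the same datum and solve \eqref{eq} with exponents $\alpha$ and $\alpha'$. Then
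\[\frac d{dt}\|u-v\|_{L^2}\le\frac12\|\partial_xu\|_{L^\infty}\|u-v\|_{L^2}+\big\|(|D_x|^\alpha-|D_x|^{\alpha'})\partial_xu\big\|_{L^2}.\]
Since $u$ is analytic, Gr\"onwall's inequality gives $v(t)\to u(t)$ in $L^2$ as $\alpha'\to\alpha$.

So $\mathcal U=\bigcap_n\mathcal U_n$ is a $G_\delta$ set containing the rationals in $(2,\infty)$. Given $\alpha\in\mathcal U$ and $\sigma_0,\eps>0$, take $n>\max\{\sigma_0,2/\eps,C(\alpha,\eps)\}$, with the constant of Lemma \ref{lem:univ}. The corresponding datum satisfies $\|u_0\|_{G^{\sigma_0,0}}<\eps$, and its solution violates the conclusion of that lemma for $\rho=\eps$ and $I=[t,t+1]$. Hence $u(t')\notin G^{\eps,0}$ for some $t'\in[t,t+1]$. \qed

\begin{thebibliography}{99}

\bibitem{AK} J. Ahn and C. Kwak, \emph{Normal form smoothing and spatial analyticity for the dispersion-generalized periodic KdV equation}, arXiv:2611.06313 (2026).

\bibitem{BG} F. A. Berends and W. T. Giele, \emph{Recursive calculations for processes with $n$ gluons}, Nuclear Phys. B 306 (1988), 759--808.

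\bibitem{BGK} J. L. Bona, Z. Gruji\'c, and H. Kalisch, \emph{Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 783--797.

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{B04} J. Bourgain, \emph{Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations}, Ergodic Theory Dynam. Systems 24 (2004), 1331--1357.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) 182 (2015), 351--389.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. 19 (2017), 357--394.

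\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{CKO} J. Colliander, S. Kwon, and T. Oh, \emph{A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms}, J. Anal. Math. 118 (2012), 55--82.

\bibitem{Giu} F. Giuliani, \emph{Transfers of energy through fast diffusion channels in some resonant PDEs on the circle}, arXiv:2009.04228 (2020).

\bibitem{Gre} B. Gr\'ebert, \emph{Birkhoff normal form and Hamiltonian PDEs}, arXiv:math/0604132 (2006).

\bibitem{HKS} A. A. Himonas, H. Kalisch, and S. Selberg, \emph{On persistence of spatial analyticity for the dispersion-generalized periodic KdV equation}, Nonlinear Anal. Real World Appl. 38 (2017), 35--48.

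\bibitem{HW} J. Huang and M. Wang, \emph{New lower bounds on the radius of spatial analyticity for the KdV equation}, J. Differential Equations 266 (2019), 5278--5317.

\bibitem{KP} T. Kappeler and J. P\"oschel, \emph{On the periodic KdV equation in weighted Sobolev spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 841--853.

\bibitem{KM} T. Kato and K. Masuda, \emph{Nonlinear evolution equations and analyticity. I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 455--467.

\bibitem{LiShi} J. Li and S. Shi, \emph{Local well-posedness for the dispersion generalized periodic KdV equation}, J. Math. Anal. Appl. 379 (2011), 706--718.

\bibitem{SS} S. Selberg and D. O. da Silva, \emph{Lower bounds on the radius of spatial analyticity for the KdV equation}, Ann. Henri Poincar\'e 18 (2017), 1009--1023.

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Reg. Conf. Ser. Math. 106, Amer. Math. Soc., 2006.

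\bibitem{Wang} Y. Wang, \emph{Global well-posedness for the Benjamin--Ono equation with small periodic initial data in analytic spaces}, arXiv:2605.27869 (2026).

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Phys. D 29 (1988), 283--320.

\end{thebibliography}
\end{document}
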